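\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\npmatrix}[1]{\left[ \begin{matrix} #1 \end{matrix} \right]}

\begin{document}

\title[The largest constant rank-distance sets]
{The largest constant rank-distance sets of hermitian matrices and a bound for partial spreads in hermitian polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the maximum size of a constant rank-distance $k$ set of $n\times n$ hermitian matrices over $\Fqt$, with no linearity assumption, when $k$ is even, $q\geq 4$ and $n\geq 3k/2$. It is the maximum size of a partial $(k/2-1)$-spread of $\PG(n-1,q^2)$. The same holds for $q=3$ if $n>3k/2$, and for $q=2$ if $n\geq 2k$. We derive this from an analogue of Deza's theorem on equidistant codes, which is sharp for $q\geq4$. We also show that for even $n\geq 4$ a partial spread of $H(2n-1,q^2)$ has size $O(q^{2n-2})$, and that every symplectic spread extends to a maximal partial spread of $H(2n-1,q^2)$.
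\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $q$ be a power of a prime $p$, and let $H_n(\Fqt)$ be the set of hermitian $n\times n$ matrices over $\Fqt$. For $1\leq k\leq n$, a subset $U$ of $H_n(\Fqt)$ is a \emph{constant rank-distance $k$ set} if its non-zero elements have rank $k$ and
\[
\rank(A-B)=k\quad\textrm{whenever $A,B\in U$ are distinct}.
\]
It is \emph{linear} if it is a vector space over a subfield of $\Fq$. A \emph{partial $(r-1)$-spread} of a projective or polar space is a collection of mutually disjoint subspaces of projective dimension $r-1$. The sets with $k=n$ describe the partial $(n-1)$-spreads, or simply \emph{partial spreads}, of the hermitian polar space $H(2n-1,q^2)$.

Gow, Lavrauw, Sheekey and Vanhove \cite{GLSV} proved that a linear constant rank-distance $k$ set has at most $q^k$ elements for odd $k$, and at most $q^{2n-k}$ for even $k$. Both bounds are attained. For odd $k$ they removed the assumption of linearity. For even $k=2r$ they showed that non-linear sets can be larger, by constructing a set of size $\sigma(n,r)$, where
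\[
\sigma(n,r):=\textrm{the maximum size of a partial $(r-1)$-spread of $\PG(n-1,q^2)$}.
\]
This number is of order $q^{2n-k}$. The best general upper bound known to us is that of Ihringer \cite{Ihringer},
\begin{equation}\label{eqn:ihringer}
|U|\leq \frac{q^{2n}+q}{q+1},
\end{equation}
which is of order $q^{2n-1}$ for every even $k$.

Our main result, Theorem \ref{thm:main}, is that the maximum size of a constant rank-distance $k=2r$ set is exactly $\sigma(n,r)$ in each of the cases
\begin{equation}\label{eqn:range}
q\geq 4,\ n\geq 3k/2;\qquad q=3,\ n>3k/2;\qquad q=2,\ n\geq 2k.
\end{equation}
For smaller $n$ we obtain only upper bounds. In particular, the order of magnitude of the largest partial spread of $H(2n-1,q^2)$, $n$ even, remains unknown.

In Section \ref{sect:pre} we pass from matrices to codes in $H(2n-1,q^2)$. In Section \ref{sect:char} we represent the generators of this space by complex unit vectors, and in Section \ref{sect:ineq} we use these to prove two inequalities for codes of constant even distance. Section \ref{sect:crs} contains the structure theorem for large codes and the main result. Finally, in Section \ref{sect:mps}, we lower the exponent in the upper bound for partial spreads from $2n-1$ to $2n-2$ for all even $n\geq4$. There we also extend the maximality theorem of \cite{GLSV} from symplectic semifield spreads to all symplectic spreads, which answers a question from that paper.

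\section{Constant distance codes and their centres}
\label{sect:pre}

From now on, dimensions are vector space dimensions over $\Fqt$. For $a\in\Fqt$ we write $\overline a=a^q$, $N(a)=a\overline a$ and $\Tr(a)=a+\overline a$. The conjugate transpose of a matrix $M$ is $M^*$. Let $W=\Fqt^n$, a space of column vectors, and equip $V=W\oplus W$ with the skew-hermitian form
\[
h\big((u,w),(u',w')\big)=u^*w'-w^*u'.
\]
Thus $(u,w)$ is isotropic if and only if $u^*w\in\Fq$. The totally isotropic subspaces form the polar space $H(2n-1,q^2)$, and those of dimension $n$ are its \emph{generators}. We write $Z^h$ for the orthogonal space of $Z\leq V$ with respect to $h$, and $X^\perp$ for the orthogonal space of $X\leq W$ with respect to $u^*w$.

Every generator $x$ can be written as
\begin{equation}\label{eqn:generator}
x=\{(u,Au+w)~:~u\in X,\ w\in X^\perp\},\qquad X\leq W,\quad A\in H_n(\Fqt).
\end{equation}
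Here $X$ is the projection of $x$ to the first summand, and $A$ extends the hermitian form on $X$ which takes the value $u^*w'$ on the projections of $(u,w),(u',w')\in x$. Taking $X=0$ gives $S_\infty=0\oplus W$. Taking $X=W$ gives the generators $S_A=\{(u,Au):u\in W\}$, and these are all the generators disjoint from $S_\infty$.

We use the metric $d(x,y)=n-\dim(x\cap y)$ on generators, which is half the subspace distance used in \cite{GLSV}. A \emph{constant distance $k$ code} is a set of generators with pairwise distance $k$. Since $d(S_A,S_B)=\rank(A-B)$, a constant rank-distance $k$ set $U$ gives such a code $C_U=\{S_A:A\in U\}$.

For the rest of the paper $k=2r$ is even. We call a constant distance $k$ code \emph{centred} if some generator $L$, a \emph{centre}, has distance $r$ from each of its elements.

\begin{lemma}\label{lem:triple}
Fix a generator $L$. For a generator $x$, let $x^\circ$ be the annihilator of $x\cap L$ in the dual space of $L$. Then $\dim x^\circ=d(x,L)$, and for all generators $x,y$,
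\[
\dim(x^\circ\cap y^\circ)\leq d(x,L)+d(y,L)-d(x,y)\leq 2\dim(x^\circ\cap y^\circ).
\]
\end{lemma}

\begin{proof}
Put $j=\dim(x^\circ+y^\circ)=n-\dim(x\cap y\cap L)$. The first inequality says that $j\geq d(x,y)$, which is clear. The subspace $(x\cap y)+(x\cap L)+(y\cap L)$ is totally isotropic, and the sum is direct modulo $x\cap y\cap L$. Hence
\[
3n-d(x,y)-d(x,L)-d(y,L)-2(n-j)\leq n,
\]
which is the second inequality.
\end{proof}

The construction in the next lemma is the one from \cite{GLSV}.

\begin{lemma}\label{lem:centred}
A centred constant distance $k$ code has at most $\sigma(n,r)$ elements. There is a constant rank-distance $k$ set in $H_n(\Fqt)$ of size $\sigma(n,r)$.
\end{lemma}

\begin{proof}
If $L$ is a centre, then by Lemma \ref{lem:triple} the $r$-dimensional spaces $x^\circ$ meet pairwise trivially. For the second claim, take $\sigma(n,r)$ matrices $M_i$ of size $n\times r$ whose column spaces form a partial $(r-1)$-spread. For $i\neq j$ the matrix $\npmatrix{M_i&M_j}$ has rank $2r$, and therefore so has $M_iM_i^*-M_jM_j^*$. The matrices $M_iM_i^*-M_1M_1^*$ form the required set.
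\end{proof}

Let $s$ be the remainder of $n$ on division by $r$. By a construction of Beutelspacher \cite{Beut} and by counting points,
\begin{equation}\label{eqn:sigma}
q^{2n-k}<\frac{q^{2n}-q^{k+2s}}{q^k-1}+1\leq\sigma(n,r)\leq\frac{q^{2n}-1}{q^k-1}.
\end{equation}
The two bounds coincide when $r$ divides $n$. In particular $\sigma(3r,r)=q^{2k}+q^k+1$.

\begin{lemma}\label{lem:example}
If $n\geq 3r$, there is a constant distance $k$ code of size $q^{2k}+q^k+2$ which is not centred.
\end{lemma}

\begin{proof}
For $X,X'\leq W$, the generators $X\oplus X^\perp$ and $X'\oplus X'^\perp$ are at distance $\dim X+\dim X'-2\dim(X\cap X')$. Fix $Y\leq W$ of dimension $3r$. Let $X$ run over $Y$ itself and the $q^{2k}+q^k+1$ members of a spread of $Y$ by $r$-dimensional subspaces. This gives a constant distance $k$ code of the stated size, all of whose elements contain $Z=0\oplus Y^\perp$.

Suppose $L$ is a centre. For distinct codewords $x,y$ we have $x^\circ\cap y^\circ=0$, so $\dim(x\cap y\cap L)=n-k$ and $Z\leq x\cap y\leq L$. All the spaces $x^\circ$ then lie in the annihilator of $Z$, which has dimension $3r$. So there are at most $\sigma(3r,r)$ of them, a contradiction.
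\end{proof}

\section{Character sums and generators}
\label{sect:char}

Fix a non-trivial additive character $\psi$ of $\Fq$. We write $\EE$ for the average over a finite set. Each element of $\Fq^\times$ is the norm of $q+1$ elements, so
\begin{equation}\label{eqn:gauss}
\EE_{a\in\Fqt}\,\psi(cN(a))=-1/q\qquad\textrm{for all $c\in\Fq^\times$}.
\end{equation}
By diagonalisation, the average of $\psi$ over the values of a hermitian form of rank $j$ is then $(-q)^{-j}$. This is the character sum on which \cite{GLSV} is based. We will combine it with the standard operators underlying the Weil representation of the unitary group (see \cite{Gerardin}), and we prove the properties that we need.

Let $\HH$ be the space of complex functions on $W$, with $\langle f,f'\rangle=\EE_{\xi}\,f(\xi)\overline{f'(\xi)}$. Choose $\theta\in\Fqt$ with $\Tr(\theta)=1$. For $v=(u,w)\in V$, define a unitary operator on $\HH$ by
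\[
(T_vf)(\xi):=\psi\big({-\Tr(\xi^*w+\theta u^*w)}\big)\,f(\xi+u).
\]
Substituting the definition gives
\begin{equation}\label{eqn:comm}
T_vT_{v'}=\psi\big({-\Tr(\overline\theta\, h(v,v'))}\big)\,T_{v+v'}=\psi\big({-\Tr h(v,v')}\big)\,T_{v'}T_v .
\end{equation}
The operator trace $\tr(T_v)$ is $0$ for $v\neq0$, and $T_0=I$. If $Z\leq V$ is totally isotropic, then $v\mapsto T_v$ is a representation of $(Z,+)$. Hence
\[
\Pi_Z:=\EE_{v\in Z}\,T_v
\]
is the orthogonal projection onto its fixed space, which has dimension $q^{2n}/|Z|$.

For a generator $x$ as in (\ref{eqn:generator}), define
\[
\phi_x(\xi):=\left\{\begin{array}{ll}(-q)^{n-\dim X}\,\psi(\xi^*A\xi)&\textrm{if $\xi\in X$}\\0&\textrm{otherwise}.\end{array}\right.
\]
This is a unit vector, it depends only on $x$, and it is fixed by $T_v$ for all $v\in x$. So $\Pi_x$ is the orthogonal projection onto the span of $\phi_x$.

\begin{lemma}\label{lem:gram}
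For any generators $x,y$ we have $\langle\phi_x,\phi_y\rangle=(-q)^{-d(x,y)}$.
\end{lemma}

\begin{proof}
Up to a power of $-q$, the inner product is the average of $\psi$ over the values of a hermitian form on a subspace of $W$. It is therefore an integral power of $-q$. Its square is $\tr(\Pi_x\Pi_y)=q^{-2n}|x\cap y|=q^{-2d(x,y)}$.
\end{proof}

The matrix with entries $(-q)^{-d(x,y)}$ is familiar: Vanhove \cite{Van09} used its positive semidefiniteness, and Ihringer \cite{Ihringer} its rank. The additional information that we use comes from the operators $T_v$.

\begin{lemma}\label{lem:entries}
Let $x,y$ be generators and let $v\in V$ be isotropic. Then either $\langle T_{av}\phi_x,\phi_y\rangle=0$ for all $a\in\Fqt^\times$, or there is some $c\in\Fq$ such that
\[
\langle T_{av}\phi_x,\phi_y\rangle=\psi(cN(a))\,\langle\phi_x,\phi_y\rangle\quad\textrm{for all $a\in\Fqt$}.
\]
\end{lemma}

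\begin{proof}
Suppose $v\notin x+y=(x\cap y)^h$, and let $a\neq0$. There is some $v'\in x\cap y$ with $\psi(\Tr h(av,v'))\neq1$. The unitary operator $T_{v'}$ fixes $\phi_x$ and $\phi_y$, so (\ref{eqn:comm}) forces $\langle T_{av}\phi_x,\phi_y\rangle=0$.

Suppose instead that $v=v_1+v_2$ with $v_1\in x$ and $v_2\in y$. Then (\ref{eqn:comm}) gives $T_{av}=\psi(cN(a))T_{av_2}T_{av_1}$, where $c=\Tr(\overline\theta\, h(v_2,v_1))$. Since $T_{av_1}$ fixes $\phi_x$ and $T_{av_2}$ fixes $\phi_y$, the second alternative holds.
\end{proof}

\section{Two inequalities for constant distance codes}
\label{sect:ineq}

Let $C$ be a constant distance $k$ code of size $m\geq2$, and put
\[
\epsilon=q^{-k},\qquad \beta=\frac{1-\epsilon}{m},\qquad \lambda=\epsilon+\beta,\qquad \eta=\frac{q^{2k}-1}{m}.
\]
Let $\mu(v)$ be the proportion of elements of $C$ which contain the vector $v$. Define
\[
\rho:=\frac1m\sum_{x\in C}\Pi_x=q^{-2n}\sum_{v\in V}\mu(v)T_v,\qquad \Psi:=\frac{1}{m\sqrt\lambda}\sum_{x\in C}\phi_x .
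\]
As $k$ is even, the vectors $\phi_x$, $x\in C$, have Gram matrix $G=(1-\epsilon)I+\epsilon J$, where $J$ is the all-ones matrix. It follows that $\|\Psi\|=1$, that $\rho\Psi=\lambda\Psi$, and that the eigenvalues of $\rho$ on the orthogonal complement of $\Psi$ lie in $\{0,\beta\}$. Writing $\Pi_\Psi$ for the orthogonal projection onto the span of $\Psi$, we get
\begin{equation}\label{eqn:rho}
\epsilon\,\Pi_\Psi\leq\rho\leq\epsilon\,\Pi_\Psi+\beta I
\end{equation}
in the positive semidefinite order.

For an isotropic vector $v$, define
\[
\omega(v):=\langle T_v\Psi,\Psi\rangle,\qquad \chi(v):=\EE_{a\in\Fqt^\times}\,\omega(av).
\]
Then for every totally isotropic subspace $Z$,
\begin{equation}\label{eqn:proj}
\|\Pi_Z\Psi\|^2=\EE_{v\in Z}\,\chi(v).
\end{equation}
For $P=\langle v\rangle\neq0$ this reads $\|\Pi_P\Psi\|^2=q^{-2}+(1-q^{-2})\chi(v)$. Hence $\chi$ is real, and $-1/(q^2-1)\leq\chi(v)\leq1$.

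For a function $f$ on the isotropic vectors (including $0$), put $\cS(f):=q^{-2n}\sum_v f(v)$. We have
\begin{equation}\label{eqn:moments}
\cS(\mu)=1,\qquad \cS(\mu^2)=\epsilon^2(1+\eta),\qquad \cS(\mu\chi)=\lambda.
\end{equation}
The first two equations follow by counting the vectors of $x$ and of $x\cap y$ for $x,y\in C$. The third is $\langle\rho\Psi,\Psi\rangle=\lambda$, because $\mu$ is invariant under non-zero scalars. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eqn:gamma}
\gamma:=\cS(\chi^2)\geq\frac1{1+\eta}.
\end{equation}

Our first inequality shows that, for a large code, each value of $\chi$ is close to $0$ or to $1$. It plays the role of the quadratic inequality for column weights in Deza's work on equidistant binary codes \cite{Deza}.

\begin{lemma}\label{lem:gap}
Every isotropic vector $v$ satisfies
\[
(q^2-1)\,\chi(v)\,(1-\chi(v))\leq\eta.
\]
\end{lemma}

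\begin{proof}
We may assume that $v\neq0$ and $\chi(v)\geq0$. Put $P=\langle v\rangle$, $b=\|\Pi_P\Psi\|^2$ and $\tau=\tr(\Pi_P\rho)=q^{-2}+(1-q^{-2})\mu(v)$. Then $b\geq q^{-2}$ and $\tau\geq q^{-2}$.

For $x,y\in C$, Lemma \ref{lem:entries} and (\ref{eqn:gauss}) give $\langle\Pi_P\phi_x,\phi_y\rangle=s_{xy}G_{xy}$, where $s_{xy}$ is one of $q^{-2}$, $1$, $-1/q$. Each of these values satisfies $s^2\geq(1+q^{-2})s-q^{-2}$. Since $G_{xy}^2=\epsilon G_{xy}+(1-\epsilon)\delta_{xy}$, we have
\[
\EE_{x,y}\,G_{xy}^2=\epsilon\lambda+\beta,\qquad \EE_{x,y}\,s_{xy}G_{xy}^2=\epsilon\lambda b+\beta\tau.
\]
Therefore
\[
\tr(\Pi_P\rho\,\Pi_P\rho)=\EE_{x,y}\,s_{xy}^2G_{xy}^2\geq(1+q^{-2})(\epsilon\lambda b+\beta\tau)-q^{-2}(\epsilon\lambda+\beta).
\]
On the other hand, two applications of (\ref{eqn:rho}) give
\[
\tr(\Pi_P\rho\,\Pi_P\rho)\leq\epsilon\langle\rho\,\Pi_P\Psi,\Pi_P\Psi\rangle+\beta\tau\leq\epsilon^2b^2+\epsilon\beta b+\beta\tau.
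\]
Comparing the two bounds and substituting $\lambda=\epsilon+\beta$, we find
\[
\epsilon^2(1-b)(q^2b-1)\leq\epsilon\beta(1-b)+\beta(1-\tau)\leq(1-q^{-2})\beta(1+\epsilon).
\]
The claim follows, because $1-b=(1-q^{-2})(1-\chi(v))$, $q^2b-1=(q^2-1)\chi(v)$ and $\beta(1+\epsilon)=\epsilon^2\eta$.
\end{proof}

Our second inequality will show that $\chi$ cannot be small on all non-zero vectors. Let $\Gamma$ be the group of $2\times2$ matrices $g$ over $\Fqt$ with $g^*g=I$, which has order $q(q^2-1)(q+1)$. We identify $\HH\otimes\HH$ with the space of functions on $W\times W$, and for $g\in\Gamma$ define a unitary operator on it by
\[
(R_g\Phi)(\xi,\xi'):=\Phi(a_1\xi+b_1\xi',\,a_2\xi+b_2\xi'),\qquad g=\npmatrix{a_1&b_1\\a_2&b_2}.
\]
Each $\phi_x\otimes\phi_x$ is fixed by these operators. The $\phi_x$ are stabilizer states in the sense of quantum information theory, and the idea of recognising such states by the symmetries of their tensor powers comes from Gross, Nezami and Walter \cite{GNW}. The $R_g$ are hermitian versions of the discrete beam splitters used for the same purpose by Bu, Gu and Jaffe \cite{BGJ}.

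Put $F:=\Psi\otimes\Psi$ and $F_0:=\EE_{g\in\Gamma}\,R_gF$. Then $F_0$ is an orthogonal projection of $F$, so
\begin{equation}\label{eqn:F0}
\|F_0\|^2=\EE_{g\in\Gamma}\,\langle R_gF,F\rangle\leq1.
\end{equation}
Since $\Psi$ is a real linear combination of the functions $\phi_x$, we also have
\begin{equation}\label{eqn:scalars}
\Psi(t\xi)=\Psi(\xi)\ \textrm{ if $N(t)=1$},\qquad \Psi(t\xi)=\overline{\Psi(\xi)}\ \textrm{ if $N(t)=-1$}.
\end{equation}

\begin{lemma}\label{lem:invariant}
We have $\gamma\leq\|F_0\|^2\leq1$.
\end{lemma}

\begin{proof}
Choose $\iota\in\Fqt$ with $N(\iota)=-1$. For $\Phi\in\HH\otimes\HH$ and $v=(u,w)\in V$, put
\[
\widehat\Phi(v):=\EE_\xi\,\psi\big({-\Tr(\xi^*w+\theta u^*w)}\big)\,\Phi(\xi+u,\iota\xi).
\]
Parseval's identity in the variable $w$ gives $q^{-2n}\sum_{v\in V}|\widehat\Phi(v)|^2=\|\Phi\|^2$.

We claim that for each $g\in\Gamma$ there is some $e\in\Fqt^\times$ such that $\widehat{R_gF}(v)=\omega(ev)$ for all isotropic $v$. Put $c_i=a_i+\iota b_i$. The vectors $(a_1,a_2)^T$ and $(c_1,c_2)^T$ are the images under $g$ of $(1,0)^T$ and $(1,\iota)^T$, so
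\[
N(a_1)+N(a_2)=1,\qquad N(c_1)+N(c_2)=0,\qquad \overline{c_1}a_1+\overline{c_2}a_2=1.
\]
In particular $c_1c_2\neq0$. With $e=1/\overline{c_1}$ and $s=a_2/c_2$, the last two equations give $a_1=e+c_1s$, and then the first gives $N(e)+\Tr(s)=1$. Now substitute $\zeta=c_1(\xi+su)$. By (\ref{eqn:scalars}),
\[
(R_gF)(\xi+u,\iota\xi)=\Psi(c_1\xi+a_1u)\,\Psi(c_2\xi+a_2u)=\Psi(\zeta+eu)\,\overline{\Psi(\zeta)}.
\]
If $v$ is isotropic, then $u^*w\in\Fq$, and so
\[
\Tr(\xi^*w+\theta u^*w)=\Tr(e\zeta^*w)+(1-\Tr(s))u^*w=\Tr\big(\zeta^*(ew)+\theta(eu)^*(ew)\big).
\]
Averaging over $\zeta$ proves the claim.

It follows that $\chi(v)=\EE_{t\in\Fqt^\times}\widehat{F_0}(tv)$, and hence $\chi(v)^2\leq\EE_{t\in\Fqt^\times}|\widehat{F_0}(tv)|^2$, for every isotropic $v$. Summing over these vectors gives $\gamma\leq\|F_0\|^2$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $q\geq3$ and put $\alpha=\frac{2}{q(q-1)}$. If $\gamma\geq\alpha$, then
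\[
\epsilon\left(\frac{\gamma-\alpha}{1-\alpha}\right)^2\leq\cS(\mu\chi^2).
\]
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the set of $g\in\Gamma$ with $a_1a_2\neq0$. The remaining elements of $\Gamma$ are its $2(q+1)^2=\alpha|\Gamma|$ monomial matrices, and these fix $F$ by (\ref{eqn:scalars}). So (\ref{eqn:F0}) and Lemma \ref{lem:invariant} give
\begin{equation}\label{eqn:nonmonomial}
\EE_{g\in\Gamma'}\,\langle R_gF,F\rangle=\frac{\|F_0\|^2-\alpha}{1-\alpha}\geq\frac{\gamma-\alpha}{1-\alpha}\geq0.
\end{equation}

Since $g^*g=I$, the definitions give $(T_v\otimes I)R_g=R_g(T_{a_1v}\otimes T_{a_2v})$. By (\ref{eqn:rho}) we have $\rho\otimes I\geq\epsilon\,\Pi_\Psi\otimes\Pi_\Psi$. Hence
\begin{equation}\label{eqn:oneg}
\epsilon\,|\langle R_gF,F\rangle|^2\leq\langle(\rho\otimes I)R_gF,R_gF\rangle=q^{-2n}\sum_v\mu(v)\,\omega(a_1v)\,\omega(a_2v).
\end{equation}
The right hand side does not change if $(a_1,a_2)$ is replaced by $(ta_1,ta_2)$ with $t\in\Fqt^\times$. By Witt's theorem, $\Gamma$ is transitive on the vectors of norm $1$. So as $g$ runs over $\Gamma'$ and $t$ over $\Fqt^\times$, the pair $(ta_1,ta_2)$ is uniformly distributed on
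\[
\Omega=\{(a,a')\in\Fqt^\times\times\Fqt^\times~:~N(a)+N(a')\neq0\}.
\]

Fix an isotropic vector $v$. The average of $\omega(av)\omega(a'v)$ over $\Fqt^\times\times\Fqt^\times$ is $\chi(v)^2$. On the complement of $\Omega$, Lemma \ref{lem:entries} gives $\omega(a'v)=\overline{\omega(av)}$, so the average there is $\EE_{a\in\Fqt^\times}|\omega(av)|^2\geq\chi(v)^2$. The average over $\Omega$ is therefore real and at most $\chi(v)^2$. Averaging (\ref{eqn:oneg}), we obtain
\[
\epsilon\,\EE_{g\in\Gamma'}\,|\langle R_gF,F\rangle|^2\leq\cS(\mu\chi^2),
\]
and the result follows from (\ref{eqn:nonmonomial}) by convexity.
\end{proof}

\section{The largest constant rank-distance sets in $H_n(\Fqt)$}
\label{sect:crs}

In this section we combine the two inequalities to find the centre of a large code. We keep the notation of Section \ref{sect:ineq}, and define $m_0$ and $z$ by
\[
(m_0,z)=\left\{\begin{array}{ll}
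\big(q^{2k},\ 1/(q^2-3)\big)&\textrm{if $q\geq4$}\\[2pt]
\big(2\cdot3^{2k},\ 1/8\big)&\textrm{if $q=3$}\\[2pt]
\big(2^{3k},\ 2\epsilon/5\big)&\textrm{if $q=2$}.
\end{array}\right.
\]
In all cases $z\leq1/8$ and $z<1/(q+2)$.

\begin{lemma}\label{lem:centre}
If $m\geq m_0$, then the isotropic vectors $v$ with $\chi(v)\geq1-z$ form a generator $L$.
\end{lemma}

\begin{proof}
We have $\eta<1$ if $q\geq4$, $\eta<1/2$ if $q=3$, and $\eta<\epsilon\leq1/4$ if $q=2$. In each case $\eta<(q^2-1)z(1-z)$. By Lemma \ref{lem:gap}, every isotropic vector $v\notin L$ therefore satisfies $\chi(v)\leq z$. If $q\geq3$ then $z\geq1/(q^2-1)$, so that such vectors even satisfy $|\chi(v)|\leq z$.

We first show that $L$ is a totally isotropic subspace. It is closed under scalar multiplication. Let $v,v'\in L$ span distinct points $P,P'$. If $h(v,v')\neq0$, then (\ref{eqn:comm}) gives $\Pi_PT_{av'}\Pi_P=0$ for all $a\neq0$, and so $\Pi_P\Pi_{P'}\Pi_P=q^{-2}\Pi_P$. In the operator norm we then have
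\[
\|\Pi_P+\Pi_{P'}\|\leq1+\|\Pi_P\Pi_{P'}\|=1+1/q\leq3/2,
\]
whereas $\langle(\Pi_P+\Pi_{P'})\Psi,\Psi\rangle\geq2(1-z)\geq7/4$. So $h(v,v')=0$, and the two projections commute. For $P''=\langle v+v'\rangle$ this gives
\[
I-\Pi_{P''}\leq I-\Pi_P\Pi_{P'}\leq(I-\Pi_P)+(I-\Pi_{P'}).
\]
Evaluating at $\Psi$, we get $\chi(v+v')\geq1-2z>z$, and hence $v+v'\in L$.

Put $j=n-\dim L$, so that the indicator function of $L$ satisfies $\cS(1_L)=q^{-2j}$. We must show that $j=0$.

Suppose $j=1$. Then $L$ lies in exactly $q+1$ generators $L_0,\ldots,L_q$. The vectors $\phi_{L_i}$ have Gram matrix $(1+1/q)I-J/q$, whose only non-zero eigenvalue is $1+1/q$. So $\sum_i\Pi_{L_i}$ acts on their span as the scalar $1+1/q$. For $x\in C$, the vector $\Pi_L\phi_x$ is fixed by $T_v$ for all $v$ in the generator $L+(x\cap L^h)$, and hence is a multiple of some $\phi_{L_i}$. Thus $\Pi_L\Psi$ lies in this span. With $b=\|\Pi_L\Psi\|^2$, it follows from $\Pi_{L_i}=\Pi_{L_i}\Pi_L$ and (\ref{eqn:proj}) that
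\[
(1+1/q)\,b=\sum_{i=0}^q\|\Pi_{L_i}\Psi\|^2\leq(q+1)\big(q^{-2}b+(1-q^{-2})z\big).
\]
This says $b\leq(q+1)z$. But $b\geq1-z$ by (\ref{eqn:proj}), contradicting $z<1/(q+2)$.

Suppose $j\geq2$ and $q\geq3$. By Lemma \ref{lem:invariant}, $\cS(\chi^4)\leq q^{-4}+z^2\gamma\leq q^{-4}+z^2$. Also $\gamma>1/2>\alpha$ by (\ref{eqn:gamma}). So Lemma \ref{lem:key}, the Cauchy--Schwarz inequality and (\ref{eqn:moments}) give
\[
\left(\frac{\gamma-\alpha}{1-\alpha}\right)^4\leq\epsilon^{-2}\cS(\mu^2)\,\cS(\chi^4)\leq(1+\eta)(q^{-4}+z^2).
\]
If $q\geq4$, then $\gamma>1/2$ and $\alpha\leq1/6$. The left hand side is at least $(2/5)^4=0.0256$, while the right hand side is at most $2(\frac1{256}+\frac1{169})<0.02$. If $q=3$, then $\gamma>2/3$ and $\alpha=1/3$. The left hand side is at least $1/16$, while the right hand side is at most $\frac32(\frac1{81}+\frac1{64})<0.05$. Both cases are impossible.

Finally suppose $j\geq2$ and $q=2$. Then (\ref{eqn:moments}) gives the contradiction
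\[
\epsilon\leq\cS(\mu\chi)\leq z\,\cS(\mu)+\sqrt{\cS(\mu^2)\,\cS(1_L)}\leq\frac{2\epsilon}5+\frac{\epsilon}{4}\sqrt{5/4}<\epsilon.\qedhere
\]
\end{proof}

We can now describe all large codes.

\begin{theorem}\label{thm:structure}
Let $C$ be a constant distance $k=2r$ code in $H(2n-1,q^2)$ with $|C|\geq m_0$, and suppose that $C$ is not centred. Then $q\geq4$, $n\geq3r$, the code becomes centred on removing one element, and
\[
|C|\leq q^{2k}+q^k+2.
\]
If moreover $C=C_U$ for a set $U\subseteq H_n(\Fqt)$, then $|C|\leq q^{2k}+q^k+1$.
\end{theorem}

\begin{proof}
Let $L$ be the generator from Lemma \ref{lem:centre}, and put $f=\langle\Psi,\phi_L\rangle$. This is a real number, and $7/8\leq f^2\leq1$ by (\ref{eqn:proj}). The numbers $a_x=\langle\phi_x,\phi_L\rangle=(-q)^{-d(x,L)}$, $x\in C$, have mean $a=f\sqrt\lambda$. By (\ref{eqn:rho}),
\[
\sum_{x\in C}(a_x-a)^2=m\big(\langle\rho\phi_L,\phi_L\rangle-\lambda f^2\big)\leq m\beta(1-f^2)\leq1/8.
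\]
Since $\epsilon\leq\lambda\leq5\epsilon/4$, we have $0.9\,q^{-r}\leq|a|\leq1.2\,q^{-r}$. If $d(x,L)\neq r$, then $|a_x|\leq q^{-r}/2$ or $|a_x|\geq2q^{-r}$, and so $(a_x-a)^2\geq0.16\,q^{-k}$. Hence there are fewer than $q^k$ such $x$. The centred code $C_1=\{x\in C:d(x,L)=r\}$ therefore has size
\begin{equation}\label{eqn:m1}
m_1>m_0-q^k\geq q^{2k}-q^k\geq\tfrac34q^{2k}.
\end{equation}

Let $y\in C\setminus C_1$, and put $\ell=d(y,L)$. The triangle inequality gives $r<\ell\leq3r$. By Lemma \ref{lem:triple}, the subspaces $x^\circ\cap y^\circ$ of $y^\circ$, for $x\in C_1$, meet pairwise trivially and have dimension at least $i=\lceil(\ell-r)/2\rceil\geq1$. Hence
\[
m_1\leq\frac{q^{2\ell}-1}{q^{2i}-1}\leq\tfrac43q^{2(\ell-i)}.
\]
If $\ell<3r$, then $\ell-i\leq k-1$ and $m_1\leq q^{2k}/3$, contrary to (\ref{eqn:m1}). So $\ell=3r$, which implies $n\geq3r$ and $m_1\leq q^{2k}+q^k+1$. Now (\ref{eqn:m1}) gives $m_0<(q^k+1)^2<2q^{2k}$, and therefore $q\geq4$.

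Put $\nu=(-q)^r$, so that $\nu^2=q^k$. For $x\in C_1$ let $\phi'_x=\phi_x-\nu^{-1}\phi_L$. By Lemma \ref{lem:gram}, these vectors are orthogonal to each other and to $\phi_L$, and
\[
\|\phi_x'\|^2=1-\epsilon,\qquad\langle\phi_y,\phi'_x\rangle=\epsilon(1-\epsilon),\qquad\langle\phi_y,\phi_L\rangle=\nu^{-3}.
\]
So the orthogonal projection of $\phi_y$ onto the span of $\phi_L$ and the $\phi'_x$ is
\[
\pi=\nu^{-3}\phi_L+\epsilon\sum_{x\in C_1}\phi'_x,\qquad\textrm{with}\quad\|\pi\|^2=\epsilon^3+m_1\epsilon^2(1-\epsilon)>(1-\epsilon)^2.
\]
The vector $\pi$ does not depend on $y$. A second element $y'\in C\setminus C_1$ would give
\[
2+2\epsilon=\|\phi_y+\phi_{y'}\|^2\geq4\|\pi\|^2>4(1-\epsilon)^2,
\]
which is false since $\epsilon\leq1/16$. Hence $|C|=m_1+1\leq q^{2k}+q^k+2$.

If equality holds, then $\|\pi\|=1$ and so $\phi_y=\pi$. That is,
\[
\nu^3\phi_y=(1-m_1)\phi_L+\nu\sum_{x\in C_1}\phi_x.
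\]
Suppose that also $C=C_U$. Then $\phi_x(0)=1$ for all $x\in C$, and evaluating at $0$ gives $\nu^3=(1-m_1)\phi_L(0)+\nu m_1$. But $\phi_L(0)$ is an integer and $m_1\equiv1\pmod{\nu^2}$. Thus $\nu^2$ divides $\nu$, a contradiction.
\end{proof}

Together with Lemma \ref{lem:example}, this has the following consequence.

\begin{corollary}\label{cor:deza}
Let $q\geq4$ and let $k$ be even. Every constant distance $k$ code in $H(2n-1,q^2)$ with more than $q^{2k}+q^k+2$ elements is centred. This number is best possible for every $n\geq3k/2$.
\end{corollary}

\begin{remark}
Deza \cite{Deza} proved that a binary code with constant Hamming distance $2r$ and more than $r^2+r+2$ words lies on a sphere of radius $r$. A projective plane of order $r$, if there is one, shows that this is best possible. Corollary \ref{cor:deza} has the same form, with $q^k$ in place of $r$.
\end{remark}

We now obtain the main result.

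\begin{theorem}\label{thm:main}
Let $k=2r$, and suppose that $q,n,k$ satisfy one of the conditions in (\ref{eqn:range}). Then the maximum size of a constant rank-distance $k$ set $U$ in $H_n(\Fqt)$ is $\sigma(n,r)$. In particular
\[
|U|\leq\frac{q^{2n}-1}{q^k-1},
\]
and this bound is attained when $r$ divides $n$. If moreover $n>3k/2$, then $C_U$ is centred for every $U$ of maximum size.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:centred}, we need only consider sets $U$ for which $C_U$ is not centred. By Theorem \ref{thm:structure}, such a set has size at most $q^{2k}+q^k+1$ if $q\geq4$, less than $2\cdot3^{2k}$ if $q=3$, and less than $2^{3k}$ if $q=2$. If $n=3r$, then $q\geq4$ and $|U|\leq\sigma(3r,r)$. In all other cases of (\ref{eqn:range}) we get $|U|\leq q^{2n-k}$, which is less than $\sigma(n,r)$ by (\ref{eqn:sigma}).
\end{proof}

\begin{remark}
The size of a linear set is a power of $p$, and $\sigma(n,r)<2q^{2n-k}$. So in the range (\ref{eqn:range}), Theorem \ref{thm:main} implies the bound $q^{2n-k}$ of \cite{GLSV} for linear sets. The value of $\sigma(n,r)$ is also known in many cases where $r$ does not divide $n$. N\u{a}stase and Sissokho \cite{NaSi} proved that Beutelspacher's lower bound in (\ref{eqn:sigma}) is exact whenever $r>(q^{2s}-1)/(q^2-1)$.
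\end{remark}

\begin{remark}
For $k\leq n<3k/2$, Theorem \ref{thm:structure}, Lemma \ref{lem:centred} and (\ref{eqn:sigma}) give $|U|<m_0$. This improves (\ref{eqn:ihringer}) whenever $q\geq3$ and $n>k$.

An extension of Theorem \ref{thm:main} to $n=3k/2-1$, $k\geq4$, would require further progress on partial spreads. Bordering matrices with zeros embeds $H_k(\Fqt)$ in $H_n(\Fqt)$, so it would bound the partial spreads of $H(2k-1,q^2)$ by $(1+o(1))q^{2k-2}$ as $q\to\infty$. Theorem \ref{thm:spread} below misses this by a constant factor. We also do not know whether the stronger conditions in (\ref{eqn:range}) for $q=2,3$ are necessary. For $q=2$ every element of $\Gamma$ is monomial, so that Lemma \ref{lem:key} is not available.
\end{remark}

\section{Partial spreads of $H(2n-1,q^2)$}
\label{sect:mps}

For odd $n$, Vanhove \cite{Van09} showed that the largest partial spreads of $H(2n-1,q^2)$ have size $q^n+1$. For even $n$ the known examples are also of order $q^n$: they have size $q^n+2$ in \cite{GLSV}, and about $\frac32q^n$ in \cite{CMP} when $n/2$ is odd. The known upper bounds are much larger. Ihringer's bound (\ref{eqn:ihringer}) holds for partial spreads, and for $n=2$ the bound $(q^3+q+2)/2$ was proved in \cite{DKMS}. For $q=p^t$, Ihringer, Sin and Xiang \cite{ISX} obtained the bound
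\begin{equation}\label{eqn:isx}
\left(\frac{p^{2n}+p}{p+1}\right)^t+1,
\end{equation}
with a refinement for $n=2$. When $q$ is prime, all of these are of order $q^{2n-1}$. Lemma \ref{lem:key} allows us to gain a factor of order $q$ for $n\geq4$.

\begin{theorem}\label{thm:spread}
For even $n$, a partial spread of $H(2n-1,q^2)$ has size at most
\[
\frac{2q^{2n-1}}{q-1}+\sqrt2\,q^{3n/2}.
\]
\end{theorem}

\begin{proof}
A partial spread of size $m\geq2$ is a constant distance $n$ code, and we use the notation of Section \ref{sect:ineq} with $k=n$. Thus $q^{-2n}=\epsilon^2$, and $\mu(v)\leq1/m$ for $v\neq0$. Put $\kappa=m\epsilon^2$ and $\alpha=\frac2{q(q-1)}$. We have to prove that $\kappa\leq\alpha+\sqrt{2\epsilon}$, so we may assume $\kappa>\alpha$. Counting points gives $m\leq q^{2n-1}+1$, and hence $\kappa\leq1-\epsilon$. In particular $\alpha<1$, that is, $q\geq3$.

We apply the Cauchy--Schwarz inequality to $\cS(\mu\chi)$ with the term $v=0$ omitted. By (\ref{eqn:moments}), this gives $(\lambda-\epsilon^2)^2\leq\gamma(1-\epsilon^2)/m$. Since $\lambda-\epsilon^2=(1-\epsilon)(\epsilon+1/m)$, we obtain
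\[
\gamma\geq\frac{1-\epsilon}{1+\epsilon}\,(\kappa+2\epsilon)\geq\kappa,
\]
where the last step is equivalent to $\kappa\leq1-\epsilon$. Now Lemma \ref{lem:key} yields
\[
\epsilon(\gamma-\alpha)^2\leq\cS(\mu\chi^2)\leq\epsilon^2+\frac{\gamma}{m}=\epsilon^2\left(1+\frac\gamma\kappa\right)\leq2\epsilon^2\left(\frac\gamma\kappa\right)^2.
\]
As $\gamma-\alpha\geq(\gamma/\kappa)(\kappa-\alpha)>0$, it follows that $(\kappa-\alpha)^2\leq2\epsilon$.
\end{proof}

\begin{remark}
As $q\to\infty$, this bound is $(2+\sqrt2+o(1))q^6$ for $n=4$, and $(2+o(1))q^{2n-2}$ for $n\geq6$. For $n\geq4$ it is at most $q^{2n}(\alpha+\sqrt2q^{-2})$, while both (\ref{eqn:ihringer}) and (\ref{eqn:isx}) exceed $q^{2n}(p+1)^{-t}$. It is therefore smaller than both for all even $n\geq4$ and all $q\geq5$, except possibly $q=8$ and $q=16$. It gives nothing new for $n=2$.
\end{remark}

A similar argument applies to \emph{dimensional dual hyperovals} in $H(2n-1,q^2)$. These are the constant distance $n-1$ codes of size $\frac{q^{2n}-1}{q^2-1}+1$ in which no three elements share a point. For $n=3$ the only example is the Mathieu dual hyperoval in $H(5,4)$ (Del Fra \cite{DelFra}), and Sheekey \cite{Sheekey} showed that there are none for even $n$.

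\begin{corollary}
If $q\geq3$ and $n\geq5$ is odd, then $H(2n-1,q^2)$ contains no dimensional dual hyperoval.
\end{corollary}

\begin{proof}
Such a code has $k=n-1$, $m>q^{2k}$, and $\mu(v)\leq2/m$ for $v\neq0$. Then $1/2<\gamma\leq1$ and $\alpha\leq1/3$, so Lemma \ref{lem:key} gives $\epsilon/16\leq q^{-2n}+2/m\leq3\epsilon^2$. Hence $q^k\leq48$, whereas $q^k\geq81$.
\end{proof}

We turn finally to maximality. The restriction of $h$ to $\Fq^n\oplus\Fq^n$ defines the symplectic polar space $W(2n-1,q)$. A \emph{spread} of this space consists of $q^n+1$ mutually disjoint generators, and extending scalars to $\Fqt$ turns it into a partial spread of $H(2n-1,q^2)$, its \emph{extension}. The extension was shown to be maximal for $n=2$ by Aguglia, Cossidente and Ebert \cite{ACE}, for odd $n$ by Luyckx \cite{Luyckx}, and for semifield spreads in \cite{GLSV}, where the remaining case was left open. A polynomial identity settles all cases at once.

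\begin{theorem}\label{thm:maximal}
For all $n$ and $q$, every spread of $W(2n-1,q)$ has an extension which is a maximal partial spread of $H(2n-1,q^2)$.
\end{theorem}

\begin{proof}
The symplectic group preserves $h$ and is transitive on the generators of $W(2n-1,q)$. So we may assume that the extension is $\{S_\infty\}\cup\{S_B:B\in U\}$, where $U$ is a set of $q^n$ symmetric matrices over $\Fq$ with pairwise invertible differences. Consider the polynomial
\[
f(M):=\sum_{B\in U}\det(M-B)^{q-1}
\]
in the $n^2$ entries of an arbitrary $n\times n$ matrix $M$.

Let $M$ have entries in $\Fq$. For each non-zero $u\in\Fq^n$, the map $B\mapsto Bu$ is a bijection from $U$ to $\Fq^n$. So the kernels of the matrices $M-B$ partition the non-zero vectors of $\Fq^n$. The number of non-zero vectors in any non-zero subspace is $-1$ modulo $p$. Hence the number of $B\in U$ with $\det(M-B)=0$ is $1$ modulo $p$, and $f(M)=-1$. Since $f$ has degree at most $q-1$ in each variable, it is the constant polynomial $-1$.

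A generator disjoint from all elements of the extension must be $S_A$ for some $A\in H_n(\Fqt)$, with $A-B$ invertible for all $B\in U$. The determinant of a hermitian matrix lies in $\Fq$, so each of the $q^n$ terms of $f(A)$ would equal $1$. This gives $f(A)=0$, a contradiction.
\end{proof}

\end{document}
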